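\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\title[$\Z$-stability of infinite tensor powers]{A short proof of $\Z$-stability for infinite tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jiang-Su algebra, infinite tensor powers, order zero maps}
\subjclass[2020]{Primary 46L35, Secondary 46L06}

\begin{abstract}
We give a short, elementary proof of a theorem of Dadarlat and Toms: if the infinite tensor power
of a unital separable C$^*$-algebra has a unital subhomogeneous subalgebra without characters, then
it absorbs the Jiang-Su algebra $\Z$. The proof applies the pigeonhole principle to one explicit sum
of elementary tensors, and then verifies a standard criterion for $\Z$-stability. It uses no
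transversality, $\mathrm{KK}$-theory or dimension theory.

One further proposition removes the subhomogeneity hypothesis, and so gives a new proof of a recent
result of OpenAI.
\end{abstract}

\maketitle

\section{Introduction}

Tensorial absorption of the Jiang-Su algebra $\Z$ (\cite{JS}) is the regularity property on which the
classification of simple amenable C$^*$-algebras is built. Dadarlat and Toms showed in \cite{DT} that,
under a very mild hypothesis, passing to the infinite tensor power forces this property. They deduced a
description of $\Z$ which makes no reference to its construction. The purpose of this article is to
prove their theorem by elementary means.

Write $A^{\otimes\infty}$ for the minimal tensor product of a sequence of copies of $A$. A member $B$
of a class $\mathcal{C}$ of unital C$^*$-algebras has the universal property (UP) if
\begin{enumerate}
\item[(i)] $B^{\otimes\infty}\cong B$, and
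\item[(ii)] $B\otimes A^{\otimes\infty}\cong A^{\otimes\infty}$ for every $A\in\mathcal{C}$.
\end{enumerate}
Up to isomorphism, a class has at most one such member. As in \cite{DT}, \emph{subhomogeneous} means that
every irreducible representation has finite dimension. We need no bound on these dimensions.

\begin{thm}[Dadarlat-Toms]\label{main}
Let $\mathcal{C}$ be the class of unital separable C$^*$-algebras $A$ for which $A^{\otimes\infty}$ has a
subhomogeneous subalgebra with the same unit and no characters. Then
\[
A^{\otimes\infty}\otimes\Z\cong A^{\otimes\infty}
\]
for every $A\in\mathcal{C}$, and $\Z$ has (UP) in $\mathcal{C}$.
\end{thm}

We know of two earlier proofs. Both begin by reducing to a recursive subhomogeneous algebra of finite
topological dimension. The original proof then studies the homotopy groups of the space of
representations of a dimension drop algebra, using transversality, a selection argument and
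$\mathrm{KK}$-theory. The second, due to Robert and Tikuisis (\cite[Theorem 3.8]{RT}), uses instead the
finite decomposition rank of such algebras, together with comparison and divisibility theorems for
algebras of finite nuclear dimension. More recently, OpenAI (\cite{OA}) proved that the dimension drop
algebra $\mathrm{I}_{2,3}$ maps unitally into a tensor power of any unital C$^*$-algebra without
characters. That work constructs generic tensors by Sard's theorem, and it invokes Theorem \ref{main} to
pass from $\mathrm{I}_{2,3}$ to $\Z$.

Our proof turns on a single sum. Given $x_1,\ldots,x_N$ in $B$ and a nonempty set $J$ of at most $N$ of the
factors of $B^{\otimes N^2}$, place $x_{|J|}$ in each factor belonging to $J$, and then sum over $J$. When
the $x_i$ are commutators, the positive and negative parts of the sum are both full (Proposition
\ref{split}). When the $x_i$ witness the fullness of an element orthogonal to $a$, the sum yields a
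square-zero element $w$ with $w^*w\geq a^{\otimes N^2}$ (Proposition \ref{squarezero}). The second fact is
used twice. It produces an order zero map $\phi$ on $\M_n$ with $\phi(e_{11})$ full, and it shows that
high tensor powers of the defect $1-\phi(1)$ are small. Beyond textbook material and the basic properties
of $\Z$ and of order zero maps, we quote only a standard criterion for $\Z$-stability (Theorem
\ref{criterion}).

The sum and its two applications are, as far as we know, new. The surrounding plan is not. Building order
zero maps with small defect from commuting ones is Winter's idea (\cite[Section 2]{W2}), and Lemma
\ref{merge} is a version of his construction. The role of two orthogonal full elements was identified in
\cite{RT}, and Kirchberg and R\o rdam obtained a full matrix cone from such a pair in
\cite[Proposition 6.1]{KR}. The closest work is \cite{OA}. For $n=2$ it follows the same route as we do,
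from commutators to orthogonal full elements, then to a full square-zero element, and then to an order
zero map with small defect. Our sum replaces both its generic tensors and its analysis of the defect.
Since we treat every $n$, we reach $\Z$ directly.

Section 2 fixes notation and states the criterion; Section 3 introduces the sum and gives its two
applications; Section 4 merges order zero maps; Section 5 proves Theorem \ref{main}; Section 6, which is
not needed for that proof, removes the subhomogeneity hypothesis.

\section{Preliminaries and notation}

\subsection{Basic assumptions}
Our C$^*$-algebras and their representations are nonzero and unital, ideals are closed and two-sided, and
tensor products are minimal. The matrix units of $\M_n$ are written $e_{ij}$. Positive elements $a,b$ are
\emph{orthogonal} if $ab=0$.

An element is \emph{full} if it lies in no proper ideal, or equivalently if no irreducible representation
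annihilates it. A positive element $b\in B$ is full if and only if
\begin{equation}\label{full}
y_1^*by_1+\cdots+y_N^*by_N=1
\end{equation}
for some $y_1,\ldots,y_N\in B$. Hence a full positive element $b$ remains full in any algebra containing
$B$ unitally, $(b-\varepsilon)_+$ is full for small $\varepsilon>0$, and tensor products of full positive
elements are full.

\subsection{Cuntz comparison}
For positive matrices $a,b$ over $B$, we write $a\precsim b$ if $y_k^*by_k\to a$ for some matrices $y_k$
over $B$. This relation is transitive, is implied by $a\leq b$, and is preserved on tensoring with a fixed
positive element. Let $N\cdot b$ denote the direct sum of $N$ copies of $b$. Then (\ref{full}) gives
$1\precsim N\cdot b$. If $a,b\in B$, $a\precsim b$ and $a$ is full, then so is $b$.

\subsection{Order zero maps}\label{oz}
An \emph{order zero map} will mean a completely positive contraction which preserves orthogonality. Set
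\[
C_n=\{f\in \mathrm{C}([0,1];\M_n) \ | \ f(0)\in\mathbb{C}1\},\qquad \iota(t)=t.
\]
We use the following standard facts (see \cite[1.2--1.5]{W1} and \cite{WZ}).
\begin{enumerate}
\item[(a)] The order zero maps $\phi:\M_n\to B$ are exactly the maps $\phi(y)=\hat\phi(\iota y)$, where
$\hat\phi:C_n\to B$ is a unital $*$-homomorphism. In particular $\phi(1)\phi(e_{11})=\phi(e_{11})^2$ and
$n\cdot\phi(e_{11})\precsim 1$.
\item[(b)] If $g:[0,1]\to[0,1]$ is continuous and $g(0)=0$, then $g(\phi)(y):=\hat\phi(gy)$ defines an
order zero map with $g(\phi)(e_{11})=g(\phi(e_{11}))$.
\item[(c)] Tensor products of order zero maps have order zero.
\item[(d)] If $w\in B$ is a contraction with $w^2=0$, then some order zero map $\M_2\to B$ sends $e_{11}$
to $w^*w$.
\end{enumerate}

\subsection{A criterion for $\Z$-stability}
The next result is \cite[Proposition 2.3]{W1}, where the equation in (i) is only required to hold
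approximately. It combines the generators and relations for dimension drop algebras from
\cite[Proposition 5.1]{RW} with \cite[Proposition 2.2]{TW}, and does not depend on Theorem \ref{main}.

\begin{thm}\label{criterion}
Let $E$ be a unital separable C$^*$-algebra. Suppose that for every $n\in\mathbb{N}$, finite set
$F\subseteq E$ and $\eta>0$ there are an order zero map $\psi:\M_n\to E$ and $v\in E$ such that
\begin{enumerate}
\item[(i)] $\|v^*v-(1-\psi(1))\|<\eta$ and $\psi(e_{11})v=v$;
\item[(ii)] $\|[v,a]\|<\eta$ and $\|[\psi(y),a]\|<\eta$ for all $a\in F$ and all contractions $y\in\M_n$.
\end{enumerate}
Then $E\otimes\Z\cong E$.
\end{thm}

\section{Summing over sets of tensor factors}\label{sums}

Given $N\in\mathbb{N}$, set $m=N^2$. The letters $J$ and $K$ will range over the nonempty subsets of
$\{1,\ldots,m\}$ with at most $N$ elements. For $x_1,\ldots,x_N\in B$, define
\[
x_J=z_1\otimes\cdots\otimes z_m\in B^{\otimes m},\qquad
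z_j=\begin{cases} x_{|J|}, & j\in J,\\ 1, & j\notin J.\end{cases}
\]
Thus the size of $J$ decides which of the $x_i$ is used.

\begin{lem}\label{pigeon}
\begin{enumerate}
\item[(i)] Every function $f:\{1,\ldots,m\}\to\{1,\ldots,N\}$ is identically equal to $|J|$ on some $J$.
\item[(ii)] If $c_1,\ldots,c_N\in B$ are positive with sum $1$, then $\sum_J c_J\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Some value $i$ is taken by $f$ at least $N$ times, and $N\geq i$. Let $J$ consist of $i$ points at which
$f=i$. This proves (i).

For (ii), the positive elements $c_{f(1)}\otimes\cdots\otimes c_{f(m)}$, indexed by all functions $f$, have
sum $1$. The element $c_J$ is the sum of those for which $f=|J|$ on $J$. By (i), each of them occurs in
$\sum_Jc_J$ at least once.
\end{proof}

\begin{prop}\label{split}
Let $S$ be subhomogeneous and without characters. Then some tensor power of $S$ contains two orthogonal
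full positive elements.
\end{prop}

\begin{proof}
The commutators $\sqrt{-1}\,[x,y]$ of self-adjoint elements $x,y$ generate $S$ as an ideal, since $S$ has
no nonzero commutative quotient. As $S$ is unital, finitely many of them already do so, say
$h_1,\ldots,h_N$. Consider the self-adjoint element
\[
H=\sum_J h_J\in S^{\otimes m}.
\]

Let $\pi$ be an irreducible representation of $S^{\otimes m}$. Since $S$ is of type I, we may write
$\pi=\pi_1\otimes\cdots\otimes\pi_m$ with each $\pi_j$ irreducible, and hence finite-dimensional. Every
$\pi_j(h_i)$ is a commutator of matrices, so it has trace zero. Let $\mathrm{tr}$ denote the normalised
trace. Looking at a factor which lies in exactly one of $J$ and $K$, we see that
$\mathrm{tr}\,\pi(h_Jh_K)=0$ when $J\neq K$. Likewise $\mathrm{tr}\,\pi(h_J)=0$. Therefore
\[
\mathrm{tr}\,\pi(H)=0,\qquad
\mathrm{tr}\,\pi(H^2)=\sum_J\ \prod_{j\in J}\mathrm{tr}\,\pi_j(h_{|J|}^2).
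\]
For each $j$ choose $f(j)$ with $\pi_j(h_{f(j)})\neq0$. The set $J$ provided by Lemma \ref{pigeon}(i)
contributes a strictly positive term to the last sum. So $\pi(H)$ is a nonzero self-adjoint matrix of trace
zero, and has eigenvalues of both signs. As $\pi$ was arbitrary, $H_+$ and $H_-$ are full.
\end{proof}

\begin{prop}\label{squarezero}
Let $a,b\in B$ be orthogonal positive elements, with $b$ full. Then there are $m\in\mathbb{N}$ and
$w\in B^{\otimes m}$ such that
\[
w^2=0\qquad\text{and}\qquad w^*w\geq a^{\otimes m}.
\]
\end{prop}

\begin{proof}
Take $y_1,\ldots,y_N$ as in (\ref{full}), and put $v_i=b^{1/2}y_i$ and $c_i=v_i^*v_i$. Then $\sum_ic_i=1$
and $a^{1/2}v_i=0$. With $m=N^2$, set
\[
d=(a^{1/2})^{\otimes m},\qquad w=\sum_J v_J\,d.
\]
Each $J$ is nonempty, so $dv_J=0$, and hence $w^2=0$. If $J\neq K$, then $dv_J^*v_Kd=0$: its entry in a
factor from $K\setminus J$ is $a^{1/2}v_{|K|}a^{1/2}=0$, and its entry in a factor from $J\setminus K$ is
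$a^{1/2}v_{|J|}^*a^{1/2}=0$. By Lemma \ref{pigeon}(ii),
\[
w^*w=d\Big(\sum_Jc_J\Big)d\geq d^2=a^{\otimes m}. \qedhere
\]
\end{proof}

\begin{cor}\label{cone}
Let $a,b$ be as in Proposition \ref{squarezero}, and let $n\in\mathbb{N}$. Then there are $k\in\mathbb{N}$
and an order zero map $\phi:\M_n\to B^{\otimes k}$ with $a^{\otimes k}\precsim\phi(e_{11})$. In particular,
$n\cdot a^{\otimes k}\precsim1$, and $\phi(e_{11})$ is full if $a$ is.
\end{cor}

\begin{proof}
Rescale $w$ to a contraction and apply \ref{oz}(d). This gives an order zero map
$\gamma:\M_2\to B^{\otimes m}$ with $a^{\otimes m}\precsim\gamma(e_{11})$. Put $k=mn$, and let $\phi$ be the
restriction of $\gamma^{\otimes n}:\M_{2^n}\to B^{\otimes k}$ to the upper left $n\times n$ corner. Then
$\phi(e_{11})=\gamma(e_{11})^{\otimes n}$.
\end{proof}

\section{Merging order zero maps}

\begin{lem}[cf.~{\cite[Section 2]{W2}}]\label{merge}
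Let $\phi:\M_n\to B$ and $\phi':\M_n\to B'$ be order zero maps. There is an order zero map
$\psi:\M_n\to B\otimes B'$ such that
\begin{enumerate}
\item[(i)] $1-\psi(1)=(1-\phi(1))\otimes(1-\phi'(1))$;
\item[(ii)] $\psi(e_{11})(x\otimes1)=x\otimes1$ whenever $x\in B$ and $\phi(e_{11})x=x$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $C_n\otimes C_n$ consists of the continuous functions $F:[0,1]^2\to\M_n\otimes\M_n$ with
$F(s,0)\in\M_n\otimes1$ and $F(0,t)\in1\otimes\M_n$ for all $s,t$. Choose a path of unitaries
$(u_\theta)_{\theta\in[0,1]}$ in $\M_n\otimes\M_n$ from $u_0=1$ to the flip $u_1$. For $(s,t)\neq(0,0)$ and
$y\in\M_n$, put
\[
\rho=s+(1-s)t,\qquad \theta=\frac{(1-s)t}{\rho},\qquad
\Psi(y)(s,t)=\rho\,u_\theta(y\otimes1)u_\theta^*,
\]
and set $\Psi(y)(0,0)=0$. Then $\Psi(y)$ is continuous, because $\rho\to0$ at the origin. It lies in
$C_n\otimes C_n$, because $\theta=0$ when $t=0$ and $\theta=1$ when $s=0$. At each point $\Psi$ is a
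$*$-homomorphism multiplied by a scalar in $[0,1]$, so $\Psi$ is an order zero map. Let
$\Phi=\hat\phi\otimes\hat\phi'$ and $\psi=\Phi\circ\Psi$. Statement (i) follows from $1-\rho=(1-s)(1-t)$.

On the edge $s=1$ we have $\rho=1$ and $\theta=0$. So $G=\Psi(e_{11})-\iota e_{11}\otimes1$ vanishes there,
and $\|G(\iota^l\otimes1)\|\to0$ as $l\to\infty$. If $\phi(e_{11})x=x$, then $\phi(1)x=x$ by \ref{oz}(a),
and so
\[
\Phi(G)(x\otimes1)=\Phi\big(G(\iota^l\otimes1)\big)(x\otimes1)\longrightarrow0.
\]
Thus $\Phi(G)=\psi(e_{11})-\phi(e_{11})\otimes1$ annihilates $x\otimes1$, which gives (ii).
\end{proof}

\section{Maps from $\M_n$ into tensor powers}

\subsection{An existence theorem}

\begin{thm}\label{existence}
Suppose that $B$ contains two orthogonal full positive elements, and let $n\in\mathbb{N}$. Then there are a
tensor power $P$ of $B$, an order zero map $\psi:\M_n\to P$ and a positive element $z\in P$ such that
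\[
1-\psi(1)\precsim z\qquad\text{and}\qquad\psi(e_{11})z=z.
\]
\end{thm}

\begin{proof}
By Corollary \ref{cone}, after replacing $B$ with a tensor power, there is an order zero map
$\phi_0:\M_n\to B$ with $\phi_0(e_{11})$ full. Choose $\varepsilon>0$ so that
$x=(\phi_0(e_{11})-\varepsilon)_+$ is full, and put $\phi=g(\phi_0)$, where $g(t)=\min(t/\varepsilon,1)$.
Then $\phi(e_{11})x=x$. Hence $\phi(1)x=x$, and the positive contraction $r=1-\phi(1)$ is orthogonal to $x$.

Choose $N$ with $1\precsim N\cdot x$. Corollary \ref{cone}, applied now to the pair $r,x$, gives $k$ with
$N\cdot r^{\otimes k}\precsim1$. In $P=B\otimes B^{\otimes k}$ we therefore have
\[
r\otimes r^{\otimes k}\ \leq\ 1\otimes r^{\otimes k}\ \precsim\ N\cdot(x\otimes r^{\otimes k})\
\precsim\ x\otimes1.
\]
Repeated use of Lemma \ref{merge}(i) gives an order zero map $\phi':\M_n\to B^{\otimes k}$ with
$1-\phi'(1)=r^{\otimes k}$. Apply the lemma once more, to $\phi$ and $\phi'$. The resulting map $\psi$
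satisfies $1-\psi(1)=r\otimes r^{\otimes k}$ and $\psi(e_{11})(x\otimes1)=x\otimes1$. Take $z=x\otimes1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}
Let $A\in\mathcal{C}$ and $E=A^{\otimes\infty}$. Every finite tensor power of $E$ is isomorphic to $E$, so
$E$ contains two orthogonal full positive elements by Proposition \ref{split}.

Let $n$, $F$ and $\eta$ be as in Theorem \ref{criterion}. Theorem \ref{existence} provides $\psi$ and $z$,
and we may identify $P$ with $E$. Choose $y\in E$ with $\|y^*zy-(1-\psi(1))\|<\eta$, and put $v=z^{1/2}y$.
Then $\psi$ and $v$ satisfy condition (i) of Theorem \ref{criterion}. Let $\sigma_l$ be the unital
endomorphism of $A^{\otimes\infty}$ which shifts the factors $l$ places to the right. The pair
$\sigma_l\circ\psi$, $\sigma_l(v)$ still satisfies (i). It commutes with the first $l$ factors, so it also
satisfies (ii) once $l$ is large. Hence $E\otimes\Z\cong E$.

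Finally, by \cite{JS}, we have $\Z^{\otimes\infty}\cong\Z$, and $\Z$ contains unitally a dimension drop
algebra whose irreducible representations have dimensions $p$, $q$ and $pq$, with $p,q>1$. So
$\Z\in\mathcal{C}$, and $\Z$ has (UP).
\end{proof}

\section{Concluding remarks}

Subhomogeneity was used only in Proposition \ref{split}, and even there it can be dropped. The following
statement is proved in \cite{OA}, which attributes it to a companion preprint. We give a different proof,
starting from the same element $H$ as before.

\begin{prop}\label{general}
If $D$ has no characters, then some tensor power of $D$ contains two orthogonal full positive elements.
\end{prop}

\begin{proof}
Let $\pi$ be an irreducible representation of a finite tensor product, with restrictions $\pi_j$ to the
factors. The $\pi_j$ generate commuting von Neumann factors, so multiplication is injective on the
algebraic tensor product of their ranges. Minimality of the spatial norm then gives
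$\ker\pi\subseteq\ker(\bigotimes_j\pi_j)$ (see \cite[Section IV.4]{T}). Thus an element which is nonzero in
every tensor product of representations is full. Similarly, an element which is nonscalar in every such
product is nonscalar in every irreducible representation.

Define $h_1,\ldots,h_N$ and $H\in B:=D^{\otimes m}$ as in the proof of Proposition \ref{split}. We claim
that $H$ is nonscalar in every product $\pi_1\otimes\cdots\otimes\pi_m$. By Lemma \ref{pigeon}(i), some
$h_J$ has nonzero image. Take $J$ maximal with this property. A commutator of bounded operators is never a
nonzero scalar (the Wintner-Wielandt theorem). So for $j\in J$ there is a functional $\omega_j$ with
$\omega_j(1)=0$ and $\omega_j(\pi_j(h_{|J|}))=1$. For $j\notin J$, let $\omega_j$ be any state. The
functional $\bigotimes_j(\omega_j\circ\pi_j)$ takes the value $1$ on $h_J$. It vanishes on $1$ and on $h_K$
for $K\not\supseteq J$, and by maximality it vanishes on $h_K$ for $K\supsetneq J$. It therefore sends $H$
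to $1$ and $1$ to $0$, which proves the claim.

It follows that the commutators $[H,y]$, $y\in B$, generate $B$ as an ideal. So
$1=\sum_lc_l[H,y_l]d_l$ for some finite family of elements of $B$. In any representation of $B$, the norm
of $[H,y]$ is at most $\|y\|$ times the diameter of the spectrum of $H$. After rescaling $H$, there is thus
$\delta>0$ such that this diameter lies in $[\delta,1]$ in every representation.

Choose $k$ with $k\delta\geq7$, and let $T\in B^{\otimes k}$ be the sum of the $k$ copies of $H$, one in
each factor. In a product of $k$ representations of $B$, the spectrum of $T$ contains every sum
$\lambda_1+\cdots+\lambda_k$ of spectral values of these copies. Switch the $\lambda_j$ one at a time from
the least possible value to the greatest. The resulting spectral values of $T$ increase in steps of at most
$1$ across an interval of length at least $7$. This interval contains a full period of the cosine, so one
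of the values is within $1/2$ of a point where the cosine is $1$, and another is within $1/2$ of a point
where it is $-1$. Hence $(\cos T)_+$ and $(\cos T)_-$ are full.
\end{proof}

Using Proposition \ref{general} in place of Proposition \ref{split} in subsection \ref{proofmain}, we
recover the following answer to a question of Dadarlat and Toms (\cite[Question 2.6]{KR}), this time without
appeal to \cite{DT}.

\begin{cor}[{\cite[Corollary 1.3]{OA}}]
If $A$ is a unital separable C$^*$-algebra without characters, then
$A^{\otimes\infty}\otimes\Z\cong A^{\otimes\infty}$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{DT} M. Dadarlat and A. S. Toms, \emph{$\Z$-stability and infinite tensor powers of
C$^*$-algebras}, Adv. Math. \textbf{220} (2009), 341--366. Preprint version: \emph{A universal property for
the Jiang-Su algebra}, arXiv:0707.4050.

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless C$^*$-algebra}, Amer. J. Math.
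\textbf{121} (1999), 359--413.

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{When central sequence C$^*$-algebras have characters},
Internat. J. Math. \textbf{26} (2015), 1550049.

\bibitem{OA} OpenAI, \emph{The Kirchberg--R\o rdam character criterion}, preprint, 25 September 2026,
github.com/openai/math.

\bibitem{RT} L. Robert and A. Tikuisis, \emph{Nuclear dimension and $\Z$-stability of non-simple
C$^*$-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4631--4670.

\bibitem{RW} M. R\o rdam and W. Winter, \emph{The Jiang-Su algebra revisited}, J. Reine Angew. Math.
\textbf{642} (2010), 129--155.

\bibitem{T} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\bibitem{TW} A. S. Toms and W. Winter, \emph{$\Z$-stable ASH algebras}, Canad. J. Math. \textbf{60} (2008),
703--720.

\bibitem{W1} W. Winter, \emph{Decomposition rank and $\Z$-stability}, Invent. Math. \textbf{179} (2010),
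229--301. Numbering as in arXiv:0806.2948.

\bibitem{W2} W. Winter, \emph{Strongly self-absorbing C$^*$-algebras are $\Z$-stable}, J. Noncommut. Geom.
\textbf{5} (2011), 253--264.

\bibitem{WZ} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math.
\textbf{2} (2009), 311--324.

\end{thebibliography}

\end{document}
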